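\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem,epigraph,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{construction}[thm]{Construction}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\Pc}{\operatorname{Pc}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\gate}{\mathfrak g}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}

\title[Uniqueness and classification of coarse medians]{Uniqueness and classification of coarse medians for special groups and right-angled groups}
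\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an algebraic characterisation of the compact special groups with a unique coarse median structure, and show that all the others have a continuum of equivariant ones. For right-angled Artin groups this solves a problem of Fioravanti and Sisto. We also classify the equivariant coarse median structures on every right-angled Coxeter group. They are parametrised by finitely many open cells, and are determined by their restrictions to virtually Abelian parabolic subgroups. This proves one half of a conjecture of Fioravanti, Levcovitz and Sageev; the other half turns out to be false.
\end{abstract}

\maketitle

\epigraph{Medio tutissimus ibis.}{Publius Ovidius Naso, \emph{Metamorphoses}, II 137}

\section*{Introduction}

A \emph{coarse median} on a finitely generated group $G$, in the sense of Bowditch \cite{Bow13}, is a coarsely Lipschitz map $\mu\colon G^3\to G$ which satisfies the identities of the median of a CAT(0) cube complex up to bounded error. A \emph{coarse median structure} is a class of coarse medians at bounded distance from each other. We call it \emph{equivariant} if $d(g\mu(x,y,z),\mu(gx,gy,gz))$ is bounded independently of $g,x,y,z$. This holds for the structures induced by cocompact cubulations, which are called \emph{cubical}, and for those of hierarchically hyperbolic groups.

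When is the structure determined by the group? Uniqueness is known for hyperbolic groups \cite{NWZ}, for products of non-elementary hyperbolic groups, and for groups hyperbolic relative to such products \cite{FS}. In the other direction, Mangioni used quasimorphisms to deform the standard structures on mapping class groups and on many right-angled Artin groups \cite{Man24,Man26}. This paper answers the question for all fundamental groups of compact special cube complexes \cite{HW}. Call a non-trivial element of a group \emph{singular} if the centre of its centraliser is cyclic.

\begin{thmintro}\label{A}
Let $G$ be a compact special group.
\begin{enumerate}
\item If every non-trivial element of $G$ has a non-trivial power which is a product of pairwise commuting singular elements, then $G$ has a unique coarse median structure.
\item Otherwise, $G$ has a continuum of equivariant coarse median structures.
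\end{enumerate}
\end{thmintro}

\noindent The first item assumes neither equivariance nor a bound on the rank. It therefore says that every quasi-isometry from $G$ to a coarse median space is coarse median preserving. The number of coarse median structures is a quasi-isometry invariant, so the theorem also decides uniqueness for virtually compact special groups.

For right-angled groups the criterion can be read off the defining graph. The \emph{factors} of a graph are the terms of its finest decomposition as a join. The first item below solves the classification problem posed by Fioravanti and Sisto in \cite[Section 1]{FS}.

\begin{corintro}\label{B}
Let $\Gamma$ be a finite simplicial graph.
\begin{enumerate}
\item The right-angled Artin group $A_\Gamma$ has a unique coarse median structure if and only if, for every vertex $v$, each factor of $\Lk(v)$ lies in the link of some vertex outside the star of $v$.
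\item The right-angled Coxeter group $W_\Gamma$ has a unique coarse median structure if and only if no factor of $\Lk(\Lambda)$ has exactly two vertices, whenever $\Lambda$ is a full subgraph with at least two vertices which is not a join.
\end{enumerate}
In all other cases there is a continuum of structures, and for $A_\Gamma$ a continuum of equivariant ones.
\end{corintro}

Our second main theorem lists all equivariant structures on $W_\Gamma$. A \emph{diagonal} of $\Gamma$ is a pair of non-adjacent vertices, and a \emph{square} is a join $E=D*D'$ of two diagonals. Following \cite{FLS}, a square is \emph{loose} if no other square meets it in exactly three vertices. Equivalently, $D'$ is a factor of $\Lk(D)$ and $D$ is a factor of $\Lk(D')$. For each square, identify the Cayley graph of $W_E=W_D\times W_{D'}$ with $\Z^2$, with coordinates $(s,t)$. We say that $\mu$ \emph{tilts} $E$ with \emph{slope} $\lambda>0$ if $W_E$ is $\mu$-quasiconvex and, up to bounded distance, $\mu$ is computed on it coordinatewise in the coordinates $t+\lambda s$ and $t-\lambda s$.

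\begin{thmintro}\label{C}
Let $\Gamma$ be a finite simplicial graph. Recording the tilted squares and their slopes gives a bijection from the equivariant coarse median structures on $W_\Gamma$ to
\[\bigsqcup_{\cE}\,(0,\infty)^{\cE},\]
where $\cE$ ranges over the sets of loose squares no two of which share a diagonal. The empty set corresponds to the median of the Davis complex.
\end{thmintro}

\begin{corintro}\label{D}
If $\Gamma$ has no loose square then $W_\Gamma$ has exactly one equivariant coarse median structure, and otherwise it has a continuum. Every equivariant structure is determined by its restrictions to the maximal virtually Abelian parabolic subgroups.
\end{corintro}

\noindent Fioravanti asked whether right-angled Coxeter groups have finitely many invariant structures \cite[Question 4]{Fio}; for the notion of equivariance above, the corollary says exactly which ones do. Fioravanti, Levcovitz and Sageev conjectured that the cubical structures on $W_\Gamma$ are (a) finite in number, and (b) determined on maximal virtually Abelian parabolic subgroups \cite[Section 1.2]{FLS}. Corollary \ref{D} proves (b), for all equivariant structures. On the other hand (a) fails, and with it the implication (b)$\Rightarrow$(a) stated in \cite{FLS}: when $\Gamma$ is a square, every rational slope is cubical (Example \ref{ex:square}). We do not determine which structures are cubical for a general $\Gamma$.

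\subsection*{Methods and tools}
We treat all these groups at once, as subgroups of a right-angled Coxeter group acting cocompactly on a convex subcomplex of the Davis complex.

\subsubsection*{Flats which cannot be moved}
Top-dimensional flats may see only a small part of the group, so we use maximal flats of all dimensions. In an asymptotic cone such a flat cannot be pushed off itself. This forces it to be locally a finite union of convex boxes, for any Lipschitz median. If the flat branches in every coordinate direction, or if the median is equivariant, the boxes fit together linearly. A maximum principle then shows that the flat is quasiconvex in the group, and the quasiconvexity of centralisers follows.

\subsubsection*{From sublinear to bounded error}
Two coarse medians can agree in every asymptotic cone without being equivalent: on $\R^2$, pull back the standard one by $(s,t)\mapsto(s,t+\sqrt{|s|})$. The central result of the paper, Theorem \ref{thm:criterion}, rules out this slow drift. It shows that a coarse median is the standard one as soon as certain virtual factors of centralisers are quasiconvex.

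\subsubsection*{Surgery}
Proposition \ref{prop:surgery} changes a coarse median along a family of lines or planes. It needs no hierarchical structure, so it can be applied to an unknown median. We use it to construct new structures, and also to straighten the tilted squares of a given one.

\subsection*{Comparison to previous work}
The shear by a quasimorphism in Theorem \ref{A}(2) is Mangioni's idea \cite{Man24,Man26}; our contribution there is to carry it out whenever uniqueness fails. In particular, Corollary \ref{B}(1) contains \cite[Theorem C]{Man26}. The plan of proving uniqueness through quasiconvex flats comes from \cite{FS}, which treats products using Bowditch's analysis of top-dimensional flats in median spaces \cite{Bow18}. Section \ref{sec:flats} adapts that analysis to flats which are Morse in the sense of Huang, Kleiner and Stadler \cite{HKS}; see \cite{BBP} for a related use of branching. For cubical structures, \cite[Theorem B(2) and Corollary C]{FLS} recognise the Davis median from Dihedral subgroups and prove uniqueness in the absence of loose squares. These are the closest precursors of Theorems \ref{thm:criterion} and \ref{C}, and the tilt of slope one also appears in \cite{FLS}. Equivariant coarse medians on virtually Abelian groups are studied in \cite[Appendix B]{CCT}.

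Theorem \ref{C} conflicts with the construction behind \cite[Theorem B]{Man26}. For $\Gamma=K_{2,3}$, which has no loose square, that construction would give a continuum of structures coming from hierarchically hyperbolic group structures, hence equivariant in our sense. The difficulty is in \cite[Construction 2.2]{Man26}: the sum $\phi+\lambda\psi$ of a $\sigma$-quasicocycle and a quasimorphism need not be a $\sigma$-quasicocycle when $\sigma$ is non-trivial. In the Coxeter case a generator reverses the sheared line and centralises its link, so it exchanges the shears by $\lambda$ and $-\lambda$. The sheared structures do exist, as in Corollary \ref{B}(2), but they are not invariant under this generator.

\subsection*{Outline of the article}
Section \ref{sec:background} collects background. Section \ref{sec:unique} proves the general uniqueness result, Theorem \ref{thm:unique}, and Section \ref{sec:many} proves its converse, Theorem \ref{thm:many}. Section \ref{sec:applications} deduces the results stated above.

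\section{Background}\label{sec:background}

\subsection{Coarse median structures}
We identify a connected graph, or a CAT(0) cube complex, with its vertex set and give it the combinatorial metric $d$.

\begin{defn}[\cite{Bow13,NWZ}]
A \emph{$C$-coarse median} on $X$ is a symmetric map $\mu\colon X^3\to X$ such that $\mu(x,x,y)=x$ and
\[d(\mu(x,y,z),\mu(x',y,z))\le Cd(x,x')+C,\qquad d\big(\mu(\mu(x,p,y),p,z),\mu(x,p,\mu(y,p,z))\big)\le C.\]
Its \emph{intervals} are the sets $[x,y]_\mu=\{\mu(x,y,z)\mid z\in X\}$. A subset $A$ is \emph{$K$-quasiconvex} if $[x,y]_\mu\subseteq N_K(A)$ for all $x,y\in A$. A map is \emph{quasimedian} if it preserves medians up to bounded error.
\end{defn}

A constant is \emph{uniform} if it depends only on $C$ and on the other constants and spaces fixed in the statement at hand. We write $x\approx y$, or say that $x$ is \emph{near} $y$, if $d(x,y)$ is uniformly bounded. Each interval contains a uniform quasigeodesic joining its endpoints \cite[Lemma 3.1]{FS}. Hence on a quasiconvex quasiline $\mu$ is near the median of $\R$. A \emph{linear median} on $\R^n$ is the coordinatewise median in some basis, and its \emph{axes} are the lines spanned by the basis vectors.

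The following principle is well known; we include the argument for the linear bound.

\begin{lem}[Transfer]\label{lem:transfer}
Suppose that finitely many identities $u_j=v_j$ between median expressions imply $u=v$ in the median algebra $\{0,1\}$. Then $d(u,v)\le K(1+\max_j d(u_j,v_j))$ whenever the expressions are evaluated with a $C$-coarse median. Here $K$ depends only on $C$ and on the expressions.
\end{lem}

\begin{proof}
The free median algebra on the variables is a finite CAT(0) cube complex, and by \cite{NWZ} evaluation gives a uniformly quasimedian map from it to $X$. By the Lipschitz axiom, the images of parallel edges have comparable lengths, and the image of $[u_j,v_j]$ has diameter $O(1+d(u_j,v_j))$. By hypothesis, every edge on a geodesic from $u$ to $v$ is parallel to an edge of some $[u_j,v_j]$.
\end{proof}

Thus statements about boundedly many points can be checked one wall at a time, and we shall often do so without comment. We say that $z$ is \emph{between} $x$ and $y$ if $\mu(x,y,z)\approx z$. A \emph{rectangle} is a cyclically ordered quadruple in which every point is between its two neighbours. A \emph{gate} of $x$ on a quasiconvex set $A$ is a point of $A$ which is between $x$ and every point of $A$. Transfer gives the following facts.
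\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} Opposite sides of a rectangle have comparable lengths, and three corners coarsely determine the fourth.
\item\label{T2} Gates are coarsely unique. A gate map is coarsely Lipschitz and quasimedian.
\item\label{T3} If $a,b$ are gates of $x,y$ on $A$, then $(a,b,\mu(x,y,b),\mu(x,y,a))$ is a rectangle.
\end{enumerate}

\begin{lem}\label{lem:product}
Let $A_1\times\dots\times A_n$ be quasi-isometrically embedded in $X$, and suppose that all parallel copies of the factors are uniformly quasiconvex. Then the product is uniformly quasiconvex, and $\mu$ is coarsely computed on it coordinatewise. The same holds without errors in a median algebra.
\end{lem}

\begin{proof}
By induction it suffices to consider $A\times B$. Let $x=(a,b)$, $u=(a',b)$, $y=(a',b')$ and $v=(a,b')$. The point $\mu(u,x,v)$ is near both $A\times\{b\}$ and $\{a\}\times B$, hence near $x$. By symmetry $(x,u,y,v)$ is a rectangle, so the coordinate projections are gate maps. Let $z\in[x,y]_\mu$, and write $\mu(x,u,z)\approx(a'',b)$. By \ref{T1} we have $\mu(v,y,z)\approx(a'',b')$. As $z$ is between these two points, it is near $\{a''\}\times B$. We conclude by \ref{T2}.
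\end{proof}

\subsection{Asymptotic cones}\label{sec:cones}
Let $X$ be a finite-dimensional CAT(0) cube complex with median $m$, and let $\mu_k$ be a sequence of $C$-coarse medians on it. All limits, and the notation $o(\cdot)$, $O(\cdot)$, $\asymp$, refer to a fixed non-principal ultrafilter. An asymptotic cone $M$ of $X$ carries two Lipschitz median operators: $m$, and the limit $\nu$ of the $\mu_k$.

Compact subsets of $M$ have dimension at most $\dim X$ \cite[Theorem 2.2]{Bow13}. The convex hull of a subalgebra $\{0,1\}^n$ is the product of the intervals spanned by its edges, and $\nu$-intervals are path-connected. Hence $\nu$ has rank at most $\dim X$. By a theorem of Zeidler (\cite{Zei}, see \cite[Proposition 2.1]{FS}), $\nu$ is then the median of a median metric $\rho$ which is bi-Lipschitz to $d$.

A \emph{box} is a subset of $(M,\rho)$ isometric to an $\ell^1$-product of non-degenerate compact intervals. We use some standard facts about complete connected median spaces \cite{Bow16,Bow18}. They are geodesic, closed convex subsets have gate maps, and a locally convex arc is convex. Moreover, every finite set lies in the vertex set of an isometrically embedded finite CAT(0) cube complex whose cubes are boxes. This complex is obtained from the subalgebra generated by the set, by choosing a geodesic for each parallelism class of edges and taking products.

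\subsection{Convex subcomplexes of Davis complexes}
Let $W=W_\Gamma$ be a right-angled Coxeter group with generating set $V$, and let $\Sigma$ be its Davis complex. Edges and hyperplanes of $\Sigma$ are labelled by $V$, and transverse hyperplanes have adjacent labels. We identify subsets of $V$ with full subgraphs, and write $\Lk(\Delta)$ for the set of vertices adjacent to all of $\Delta$. A \emph{block} is a subgraph with at least two vertices which is not a join.

\begin{assumption}\label{ass}
From now on $G\le W$ acts cocompactly on a convex subcomplex $X\subseteq\Sigma$.
\end{assumption}

For subsets of $X$, the word \emph{convex} always refers to $m$, and $\pi_A$ is the gate map to a convex set $A$. Recall that, for convex $A$ and $B$, the sets $\pi_A(B)$ and $\pi_B(A)$ are the two ends of a convex product $\pi_A(B)\times\tau$. Here $\tau$ is an interval, called the \emph{bridge}, which is crossed exactly by the hyperplanes separating $A$ from $B$. Furthermore $N_r(A)\cap N_r(B)\subseteq N_{2r}(\pi_A(B))$.

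The \emph{$\Delta$-slice} through $x\in X$ is $X\cap xW_\Delta$. The $\Delta$-slices partition $X$. Hence there are finitely many $G$-orbits of slices, and each slice is acted on cocompactly by its stabiliser $G\cap xW_\Delta x^{-1}$. If $A\subseteq X$ is convex with labels in $\Delta$, and $Y$ is the $\Lk(\Delta)$-slice through a point of $A$, then $X$ contains a convex product $A\times Y$. Looking at the bridge, we get:
\begin{equation}\label{eq:bridge}
\text{if $B\subseteq X$ is convex and all labels of $\Delta$ occur in $\pi_A(B)$, then $B$ meets $A\times Y$.}
\end{equation}

Let $\Lambda$ be a block. Consider a bi-infinite geodesic with labels in $\Lambda$ such that, for some $L$, any $L$ consecutive edges carry all labels of $\Lambda$. We call its convex hull a \emph{$\Lambda$-line}. The complement graph of $\Lambda$ is connected, so edges of the geodesic which are more than $L|\Lambda|$ apart are dual to disjoint hyperplanes. Hence a $\Lambda$-line is a quasiline, and all labels of $\Lambda$ occur in each of its convex subsets of sufficiently large diameter.

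Write $\Pc(H)$ for the smallest parabolic subgroup containing $H$. An element $g\in G$ is \emph{irreducible} if $\Pc(g)=xW_\Lambda x^{-1}$ for a block $\Lambda$. In that case $g$ is conjugate to a cyclically reduced word with support $\Lambda$, so it translates along a $\Lambda$-line. Projecting, we find such a line in every $g$-invariant convex subcomplex. The commensurator of $\langle g\rangle$ in $\Pc(g)$ is virtually cyclic. We set
\[g^\perp=G\cap xW_{\Lk(\Lambda)}x^{-1},\]
which is the centraliser of $\Pc(g)$ in $G$. The group $\langle g\rangle\times g^\perp$ has finite index in the centraliser $Z_G(g)$. The next lemma is standard; compare the label-irreducible decompositions in \cite{Fio}.

\begin{lem}\label{lem:factors}
Let $H\le G$, let $U_1,\dots,U_n$ be the infinite irreducible factors of $\Pc(H)$, and set $H_i=G\cap U_i$. Then $X$ contains a product of slices $Y_1\times\dots\times Y_n$ with $\Stab(Y_i)=H_i$, and $H_1\times\dots\times H_n$ has finite index in $G\cap\Pc(H)$. Each $H_i$ contains an irreducible element $g_i$ with $\Pc(g_i)=U_i$.
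\end{lem}

\begin{proof}
Write $\Pc(H)=xW_\Delta x^{-1}$. The set $\pi_X(xW_\Delta)$ is $H$-invariant and has labels in $\Delta$, so we may choose $x\in X$. The $\Delta$-slice through $x$ splits according to the factors of $\Delta$, which gives the first assertion. By \cite[Corollary 4.3]{CF}, some $h\in H$ has parabolic closure of finite index in $\Pc(H)$. A power of $h$ lies in $\prod H_i$, and we take its components.
\end{proof}

We call the $H_i$ the \emph{factors} of $H$, and the $g_i$ \emph{generic} elements. If $H_i$ is not virtually cyclic, then $g_i$ has a conjugate $g_i'$ in $H_i$ with $\langle g_i\rangle\cap\langle g_i'\rangle=1$; we call it an \emph{independent conjugate}. The property that will decide uniqueness is
\begin{equation}\label{R}
\text{for every irreducible $g\in G$, no factor of $g^\perp$ is virtually cyclic.}\tag{R}
\end{equation}

Let $H$ be the stabiliser of the $\Delta$-slice through $x$. We call this slice \emph{essential} if $xW_\Delta x^{-1}=U_1\times\dots\times U_n$. In that case the $\Lk(\Delta)$-slices meeting it have stabiliser $\bigcap g_i^\perp$.

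\begin{lem}\label{lem:extract}
Let $I_k\subseteq X$ be $m$-intervals of diameter $\asymp r_k\to\infty$. There are $\Delta\subseteq V$ and subintervals $J_k\subseteq I_k$ of diameter $\asymp r_k$, contained in essential $\Delta$-slices, such that subintervals of $J_k$ which miss a label of $\Delta$ have diameter $o(r_k)$.
\end{lem}

\begin{proof}
Choose $\Delta$ minimal such that there are subintervals $J_k$ of diameter $\asymp r_k$ with labels in $\Delta$. Suppose that their $\Delta$-slices are not essential. By Lemma \ref{lem:factors}, these slices are uniformly close to $\Delta'$-slices for some $\Delta'\subsetneq\Delta$. A geodesic in $J_k$ then has boundedly many edges with labels outside $\Delta'$. So it has a subsegment of length $\asymp r_k$ with labels in $\Delta'$, contradicting minimality.
\end{proof}

\section{Unique coarse median structures}\label{sec:unique}

In this section $\cM$ is a $G$-invariant family of $C$-coarse medians on $X$, for instance the family of translates of a given one. All cones are formed with $\mu_k\in\cM$. A subset of $X$ is \emph{$\cM$-quasiconvex} if it is $K$-quasiconvex for all $\mu\in\cM$, with a single $K$. The same $K$ then works for all its $G$-translates. A subgroup of $G$ is $\cM$-quasiconvex if its orbits are; this is preserved by commensurability and by finite intersections.

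\subsection{Maximal flats}\label{sec:flats}

\begin{defn}
A \emph{maximal flat} is a convex product $F=\gamma_1\times\dots\times\gamma_n\subseteq X$, where $n\ge1$ and $\gamma_i$ is a $\Lambda_i$-line, such that the $\Lk(\bigcup\Lambda_i)$-slices meeting $F$ are bounded. It is \emph{straight} if, in every cone with basepoints on $F$, the limit of $F$ is $\nu$-convex and $\nu$ is linear on it.
\end{defn}

\begin{construction}\label{con:flat}
Let $g\in G$ be irreducible, and apply Lemma \ref{lem:factors} to $\langle g\rangle\times g^\perp$. Its factors are $H_1=G\cap\Pc(g)$, with generic element $g_1=g$, and the factors $H_2,\dots,H_n$ of $g^\perp$. Let $\Lambda_i$ be the set of labels of $Y_i$. Since $\bigcap g_i^\perp$ is finite, any choice of $\Lambda_i$-lines $\gamma_i\subseteq Y_i$ gives a maximal flat.
\end{construction}

In the next two lemmas, $F_\infty\cong\R^n$ is the limit in a cone $M$ of $G$-translates of a maximal flat $F$. We denote its coordinates by $x_1,\dots,x_n$.

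\begin{lem}\label{lem:immovable}
Let $B\subseteq F_\infty$ be a closed topological $n$-ball, and let $f\colon B\to M$ be a continuous map which moves points by at most $\varepsilon$. Then $f(B)$ contains $U=\{p\in B\mid d(p,\partial B)>\varepsilon\}$.
\end{lem}

\begin{proof}
Let $\pi\colon M\to F_\infty$ be the $m$-gate map. By \eqref{eq:bridge}, an $m$-interval of $X$ which is far from $F$ has uniformly bounded projection to some $\gamma_i$. Hence every $z\notin F_\infty$ has a neighbourhood which $\pi$ maps into the union of the coordinate hyperplanes through $\pi(z)$. It follows that $\pi(f(B)\setminus F_\infty)$ lies in countably many hyperplanes. On the other hand, $\pi f$ moves points by at most $\varepsilon$, so its image contains $U$ by degree theory. Therefore the compact set $f(B)\cap F_\infty$ contains a dense subset of $U$, hence all of $U$.
\end{proof}

Call $p\in F_\infty$ \emph{regular} if it is an interior point of an $n$-box contained in $F_\infty$.

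\begin{lem}\label{lem:boxes}
\begin{enumerate}
\item An $n$-box in $F_\infty$ is $\nu$-convex, and is not a face of an $(n+1)$-box.
\item Every $p\in F_\infty$ has a neighbourhood in $F_\infty$ which is a finite union of $n$-boxes containing $p$.
\item The non-regular points lie in countably many boxes of dimension at most $n-2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $Q=\alpha_1\times\dots\times\alpha_n\subseteq F_\infty$ be a box. If $Q$ were a face of an $(n+1)$-box, it could be pushed off itself by an arbitrarily small amount, contradicting Lemma \ref{lem:immovable}. Suppose that $\alpha_1$ is not locally convex at an interior point $t$. Then arbitrarily short subarcs around $t$ can be replaced by different $\rho$-geodesics with the same endpoints. Inside the convex hull of $Q$, this gives arbitrarily small perturbations of $Q$ which miss $\{t'\}\times\alpha_2\times\dots\times\alpha_n$ for some $t'$ arbitrarily close to $t$. This again contradicts Lemma \ref{lem:immovable}. Thus all the $\alpha_i$ are convex, and so is $Q$.

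(2) Take a fine triangulation of a ball $B\subseteq F_\infty$ around $p$. Let $\Upsilon\subseteq M$ be a finite cube complex as in Section \ref{sec:cones}, whose vertices include those of the triangulation. Define $f\colon B\to\Upsilon^{(n)}$ by induction on skeleta, fixing the vertices and mapping each $j$-simplex into the $j$-skeleton of the convex hull in $\Upsilon$ of its vertices. These hulls are contractible, and their diameters are bounded by a fixed multiple of the mesh. So $f$ exists and is close to the inclusion. By Lemma \ref{lem:immovable}, a neighbourhood of $p$ in $F_\infty$ lies in $\Upsilon^{(n)}$.

Subdivide $\Upsilon$ so that $p$ is a vertex with a very small star. For each open $n$-cube $e$ of this star, $e\cap F_\infty$ is closed in $e$. It is also open in $F_\infty$, hence in $e$ by invariance of domain. Thus $e$ is contained in $F_\infty$ or disjoint from it. The $(n-1)$-skeleton is nowhere dense in $F_\infty$, and (2) follows.

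(3) As $F_\infty$ is a manifold, a point near $p$ in an open $(n-1)$-cube lies in exactly two of these $n$-cubes. Their union is a box. So near $p$ the non-regular points lie in $\Upsilon^{(n-2)}$.
\end{proof}

\begin{prop}\label{prop:branching}
In Construction \ref{con:flat}, suppose that no $H_i$ is virtually cyclic, and that each $\gamma_i$ is preserved by a generic element $g_i\in H_i$. Then $F=\prod\gamma_i$ is straight.
\end{prop}

\begin{proof}
Let $\gamma_i'\subseteq Y_i$ be a line preserved by an independent conjugate of $g_i$. The lines $\gamma_i$ and $\gamma_i'$ have bounded projections to each other. Hence a sufficiently deep negative ray of $\gamma_i$ and a sufficiently deep positive ray of $\gamma'_i$ lie on a common geodesic, whose hull is a $\Lambda_i$-line. Substituting this line for $\gamma_i$ gives a maximal flat whose coarse intersection with $F$ is a half-flat. Now translate it by elements of $\langle g_1,\dots,g_n\rangle$ and pass to a cone. For each $p\in F_\infty$ and each $i$, we get a limit flat $F^i_\infty$ such that
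\[F_\infty\cap F^i_\infty=\{x_i\le x_i(p)\}.\]

Let $p$ be regular, with box neighbourhood $Q$, and work with germs at $p$. The box divides a neighbourhood of $p$ into $2^n$ orthants, which we call $\nu$-orthants, and the coordinates $x_i$ divide it into $2^n$ $m$-orthants. By Lemma \ref{lem:boxes}, $Q\cap F_\infty^i$ is near $p$ a finite union of closed convex subsets of $Q$ containing $p$. Each of these is a product of intervals. Hence each open $\nu$-orthant is contained in $\{x_i\le x_i(p)\}$ or disjoint from it, and so it lies in an open $m$-orthant. The open $\nu$-orthants are dense and the two counts agree, so the closed orthants of the two kinds coincide. The coordinate rays are the minimal non-trivial intersections of orthants, and two of them are opposite exactly when they lie in no common orthant. Thus the $m$-coordinate lines through $p$ agree near $p$ with the coordinate arcs of $Q$. In particular they are locally $\nu$-convex at $p$.

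By Lemma \ref{lem:boxes}(3), the non-regular set has null projection to each coordinate hyperplane. So almost every $m$-coordinate line consists of regular points, and is therefore $\nu$-convex. By continuity of $\nu$ they all are, and Lemma \ref{lem:product} concludes the proof.
\end{proof}

\begin{prop}\label{prop:flatqc}
A straight maximal flat $F$ is $\cM$-quasiconvex.
\end{prop}

\begin{proof}
Fix $\mu\in\cM$, $o\in F$ and $\varepsilon>0$. For a $\mu$-interval $I$ and $z\in I\cup F$, let $\delta(z)=\max\{d(z,I),d(z,F)\}$. In a cone based at $o$, the limit of $F$ is exhausted by $\nu$-intervals. Hence there are $R\ge1/\varepsilon$ and $I$ such that $\delta\le\varepsilon R$ on $(I\cup F)\cap B(o,R)$.

Choose $z$ in this finite set maximising $\delta(z)-2\varepsilon d(o,z)$, and set $r=\delta(z)$. Comparison with $o$ gives $d(o,z)\le R/2$. Moreover, every $z'$ in the set satisfies
\begin{equation}\label{eq:max}
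\delta(z')\le r+2\varepsilon\min\{d(o,z'),d(z,z')\}.
\end{equation}
It suffices to show that $r$ is bounded independently of all choices, once $\varepsilon$ is uniformly small. Indeed, $I$ and $F$ are then uniformly close on $B(o,1/\varepsilon)$. Since intervals are uniformly quasiconvex and $\varepsilon$ is arbitrarily small, $F$ is then uniformly quasiconvex.

Suppose instead that there are choices with $\varepsilon_k\to0$ and $r_k\to\infty$. Form the cone with basepoints $z_k$ and scales $r_k$. We have $R_k/r_k\to\infty$, so by \eqref{eq:max} the limits $I_\infty$ and $F_\infty$ are distinct and at Hausdorff distance at most $1$. Write $I_k=[u_k,v_k]_{\mu_k}$. The maps $\mu_k(u_k,v_k,\cdot)$ converge to a Lipschitz retraction onto $I_\infty$, which moves the points of $F_\infty$ a bounded amount. Lemma \ref{lem:immovable}, applied to large balls, gives $F_\infty\subseteq I_\infty$. So there is $w\in I_\infty\setminus F_\infty$; let $w_0$ be its $\nu$-gate on $F_\infty$.

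The maps $\mu_k(u_k,\cdot,\cdot)$ and $\mu_k(v_k,\cdot,\cdot)$ converge to operations $\wedge$ and $\vee$, which make $I_\infty$ a distributive lattice with median $\nu$. Replacing $w$ by $w\vee w_0$ or $w\wedge w_0$, and possibly reversing the order, we may assume that $w>w_0$. Let $Q\subseteq F_\infty$ be an $n$-box with $w_0$ in its interior. The largest element $q$ of $Q$ is a corner, and $w\wedge q=\nu(w,w_0,q)=w_0$. Hence $(w_0,q,w\vee q,w)$ is a non-degenerate rectangle. The $n$-box $[w_0,q]_\nu$ is therefore a face of an $(n+1)$-box, contradicting Lemma \ref{lem:boxes}(1).
\end{proof}

\subsection{Parallel sets}

\begin{prop}\label{prop:parallel}
Let $\mu$ be a coarse median on $X$, and let $P=\Pi\times Y\subseteq X$ be a convex product, with $\Pi$ quasi-isometrically identified with $\R^e$ for some $e\ge1$. Suppose that convex sets disjoint from $P$ have uniformly bounded projections to $\Pi$. Suppose also that the fibres $\Pi_y=\Pi\times\{y\}$ are uniformly quasiconvex, and that on each of them $\mu$ is near a fixed linear median. Then the following hold, with uniform constants.
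\begin{enumerate}
\item Each fibre has a gate map $\gate_y\colon X\to\Pi_y$, and $\gate_y\gate_{y'}$ is near the identity on $\Pi_y$.
\item If a sufficiently long side of a rectangle is near a fibre, then the opposite side is near a fibre.
\item $P$ is quasiconvex.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $u_j,v_j$ be opposite corners of boxes, for the linear median, which exhaust $\Pi_y$. For fixed $x$ the sequence $\mu(x,u_j,v_j)$ is bounded, and any value that it takes infinitely often is near a gate of $x$.

Write $\gate=\gate_y$ and $\gate'=\gate_{y'}$, and let $a\in\Pi_y$. The map $\gate\gate'$ moves points of $\Pi_y$ by $O(1+d(y,y'))$. So for large $j$ the point $a$ is between $\gate\gate'u_j$ and $\gate\gate'v_j$. We now use transfer. A wall separating $a$ from $\gate\gate'a$ separates $a$ from $\gate'a$, hence from $\gate'u_j$ and $\gate'v_j$. As $\gate\gate'u_j$ is between $\gate'u_j$ and $\gate\gate'a$, the wall separates $a$ from $\gate\gate'u_j$, and likewise from $\gate\gate'v_j$. This is impossible, so $\gate\gate'a\approx a$. It follows that $(a,b,\gate'b,\gate'a)$ is a rectangle for all $a,b\in\Pi_y$.

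(2) Let $(a,b,b',a')$ be a rectangle with $a,b\in\Pi_y$. For $c\in[a,a']_\mu$ set $c^+=\mu(b,b',c)$, so that $(a,b,c^+,c)$ is a rectangle. We make two observations.

First, if $[c,c^+]_\mu$ meets $N_s(\Pi_{y'})$, then $c$ and $c^+$ are within $K(s+1)$ of $\Pi_{y'}$, for a uniform $K$. This follows by transfer. Indeed, if the interval meets $\Pi_{y'}$, a wall separating $c$ from $\Pi_{y'}$ separates $c$ from $c^+$. It then separates $a$ from $b$, hence $\gate'a$ from $\gate'b$, which is absurd.

Second, there is a uniform $s_0$ with the following property: if $c,c^+$ are within $s$ of a common fibre and $d(a,b)$ is large in terms of $s$, then $[c,c^+]_\mu$ meets $N_{s_0}(P)$. Indeed, $d(\pi_\Pi c,\pi_\Pi c^+)\ge d(c,c^+)/2$. So a uniform quasigeodesic from $c$ to $c^+$ in the interval has two points at uniformly bounded distance whose projections to $\Pi$ are further apart than the bound in the hypothesis. Their $m$-interval must meet $P$.

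Now move $c$ from $a$ to $a'$ in uniformly bounded steps. Each step increases the distance of $c,c^+$ from a fibre by a uniform amount, and the two observations bring it back to at most $K(s_0+1)$. This proves (2).

(3) Let $x\in\Pi_y$, $x'\in\Pi_{y'}$ and $z\in[x,x']_\mu$, and set $a=\gate z$. A wall separating $z$ from both $a$ and $\gate'a$ would have $x$ and $\gate x'$ on the side of $a$. By the rectangle $(a,\gate x',x',\gate'a)$ it would also have $x'$ on that side, which is impossible. So $z$ is between $a$ and $\gate'a$. Hence, for every $b\in\Pi_y$, it is a corner of a rectangle with side $(a,b)$, and (2) shows that $z$ is near $P$.
\end{proof}

By \eqref{eq:bridge}, the proposition applies to a $\Lambda$-line times its $\Lk(\Lambda)$-slice. Thus, for irreducible $g$,
\begin{equation}\label{eq:centraliser}
\text{if $\langle g\rangle$ is $\cM$-quasiconvex, then so is $\langle g\rangle\times g^\perp$.}
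\end{equation}

\subsection{Recognising the standard median}

\begin{thm}\label{thm:criterion}
Suppose that $g^\perp$ is $\cM$-quasiconvex for every irreducible $g\in G$. Then the members of $\cM$ are at uniformly bounded distance from $m$.
\end{thm}

\begin{proof}
We argue by induction on $|V|$. Each $g^\perp$ satisfies Assumption \ref{ass} in a proper parabolic subgroup, and inherits the hypothesis by taking intersections. So, for each irreducible $g$, we may assume that the members of $\cM$ are uniformly close to $m$ on the cosets of $g^\perp$. Notice also that the $\Lk(\Delta)$-slices which meet essential $\Delta$-slices are uniformly $\cM$-quasiconvex, as there are finitely many orbits of slices.

\begin{claim}\label{claim:cone}
In every cone $M$ we have $\nu=m$.
\end{claim}

\begin{proof}
Let $x\ne y$ in $M$. The interval $[x,y]_m$ contains a non-degenerate $m$-convex arc, namely the interval spanned by an edge of a cube of maximal dimension in it. Apply Lemma \ref{lem:extract} to intervals converging to this arc, and let $\alpha=\lim J_k$ be the resulting subarc. Let $Y_k$ be the $\Lk(\Delta)$-slice through a point of $J_k$, and set $P=\lim(J_k\times Y_k)=\alpha\times Y$. Each $\{a\}\times Y$ is $\nu$-convex. By \eqref{eq:bridge} and the last assertion of Lemma \ref{lem:extract}, the $m$-gate map $\pi\colon M\to\alpha$ is locally constant outside $P$.

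We check that $\alpha$ is $\nu$-convex. If $Y$ is a point, a path leaving $\alpha$ must return at the same point, so $\rho$-geodesics with endpoints in $\alpha$ stay in $\alpha$. Otherwise the stabiliser of $Y_k$ contains an irreducible element $g$, which can be taken in a fixed conjugacy class. The stabiliser of the $\Delta$-slice of $J_k$ lies in $g^\perp$. By induction, $\alpha$ lies in a $\nu$-convex set on which $\nu=m$, so again it is $\nu$-convex.

Let $\pi'\colon M\to\alpha$ be the $\nu$-gate map. It agrees with $\pi$ on $P$, because $\{a\}\times Y$ is $\nu$-convex and meets $\alpha$ only at $a$. For $z\in M$, consider a $\rho$-geodesic from $z$ to $\pi'(z)$, along which $\pi'$ is constant. On this path $\pi$ is continuous, and it is locally constant wherever it differs from $\pi'(z)$. Hence $\pi(z)=\pi'(z)$.

So $\pi$ is a homomorphism to the arc $\alpha$ for both medians, and $\pi(x)\ne\pi(y)$. In particular $x$ and $y$ cannot be the $m$-median and the $\nu$-median of the same triple.
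\end{proof}

It now suffices to show that the halfspaces of $X$ are uniformly $\cM$-quasiconvex. Indeed, a halfspace containing $m(x,y,z)$ contains two of $x,y,z$. So all hyperplanes separating $m(x,y,z)$ from $\mu(x,y,z)$ will be near the latter point, and there are boundedly many of those.

Suppose not. Omitting indices, there is a sequence of medians $\mu\in\cM$, halfspaces $H$ and points $x,y\in H$ such that
\[r=\max\{d(p,H)\mid p\in[x,y]_\mu\}\longrightarrow\infty.\]
Let $p$ realise the maximum. By Claim \ref{claim:cone}, $\mu$ and $m$ differ by $o(r)$ on all triples of diameter $O(r)$. The points $x$ and $y$ may be much further than this from $p$, so we shall use quasiconvex slices to carry information between distant parts of the interval.

There is a chain of at least $r/\dim X$ halfspaces $H_1\supsetneq H_2\supsetneq\cdots$ which contain $p$ and are disjoint from $H$. The projections $\pi_H(H_i)$ are nested. Each is a $\Lk(S)$-slice, where $S$ is the set of labels of the bridge, so they take at most $|V|+1$ values. Hence there are $i<j$ with $j-i\asymp r$ and
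\[\pi_H(H_i)=\pi_H(H_j)=:Y_0.\]
Let $b$ be the endpoint in $H_j$ of a bridge from $H$ to $H_j$, and let $a$ be the projection of $b$ to $X\setminus H_i$. The interval $[a,b]_m$ lies in the bridge and has diameter $\asymp r$, and all its hyperplanes separate $X\setminus H_i$ from $H_j$. Using Lemma \ref{lem:extract}, shrink it so that it lies in an essential $\Delta$-slice and carries all labels of $\Delta$, keeping $b$ as the endpoint on the side of $H_j$. Let $Y'$ and $Y''$ be the $\Lk(\Delta)$-slices through $a$ and $b$. They are uniformly quasiconvex, and $Y_0\subseteq N_r(Y')$. For $z\in X$, write $z'$ and $z''$ for the projections of $z$ to $Y'$ and $Y''$.

A quasigeodesic from $p$ to $x$ in $[p,x]_\mu$ contains a point $q\notin H_i$ which is near $H_i$. Then $\pi_H(q)$ is near $Y_0$, and $d(q,H)\le r+O(1)$ by the choice of $p$. So both $p$ and $q$ are within $O(r)$ of $Y'$. We claim that, for $\mu$ and up to errors $o(r)$:
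\begin{itemize}
\item $p''$ is between $p$ and $p'$, and $q'$ is between $q$ and $q''$;
\item $(p',p'',q'',q')$ is a rectangle.
\end{itemize}
The first item holds for $m$, and concerns triples of diameter $O(r)$. For the second, $\mu(p'',p',q')$ is near $Y'$ by quasiconvexity. It also lies in $[p',p'']_\mu$, which is within $o(r)$ of $[p',p'']_m$. Hence it is within $o(r)$ of $p'$. The other three corners are treated in the same way.

Now apply Lemma \ref{lem:transfer}. A wall separating $p'$ from $p''$ has $q'$ and $q$ on the side of $p'$, and $p$ on the side of $p''$. As $q$ is between $x$ and $p$, it has $x$ on the side of $p'$. Repeating the construction of $q$ with $y$ in place of $x$, the wall also has $y$ on the side of $p'$. This is impossible, since $p$ is between $x$ and $y$. We conclude that $d(p',p'')=o(r)$, whereas $d(p',p'')=d(a,b)\asymp r$.
\end{proof}

\begin{thm}\label{thm:unique}
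If $G$ satisfies Assumption \ref{ass} and \eqref{R}, then it has a unique coarse median structure.
\end{thm}

\begin{proof}
Let $\cM$ be the family of all $C$-coarse medians on $X$, and let $g\in G$ be irreducible. By Theorem \ref{thm:criterion}, it suffices to show that $g^\perp$ is $\cM$-quasiconvex.

Suppose first that $G\cap\Pc(g)$ is not virtually cyclic. By \eqref{R}, no factor in Construction \ref{con:flat} is virtually cyclic. Propositions \ref{prop:branching} and \ref{prop:flatqc} show that $\langle g,g_2,\dots,g_n\rangle$ is $\cM$-quasiconvex. The same holds after replacing $g_2,\dots,g_n$ by independent conjugates, and the intersection of the two groups is $\langle g\rangle$. By \eqref{eq:centraliser}, $\langle g\rangle\times g^\perp$ is $\cM$-quasiconvex. So is $\langle g'\rangle\times g^\perp$ for an independent conjugate $g'$, and hence so is their intersection $g^\perp$.

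For general $g$, let $H_2,\dots,H_n$ be the factors of $g^\perp$, with generic elements $g_i$. Fix $i$, and let $f_1,\dots,f_l$ be generic elements of the factors of $g_i^\perp$. By \eqref{R} the first case applies to each $f_k$, so $K_i=\bigcap_kf_k^\perp$ is $\cM$-quasiconvex. The elements $g$ and $g_j$, for $j\ne i$, lie in $g_i^\perp$, so each of their parabolic closures lies in some $\Pc(f_k)$. Therefore
\[H_i\le K_i\le g^\perp\cap\bigcap_{j\ne i}g_j^\perp.\]
The last group contains $H_i$ with finite index. So every $H_i$ is $\cM$-quasiconvex, and by Lemma \ref{lem:product} so is $g^\perp$.
\end{proof}

\section{Uncountably many coarse median structures}\label{sec:many}

Fix $\Delta\subseteq V$ and a family $\cP$ of $(\Delta\cup\Lk(\Delta))$-slices. Call \emph{fibres} the $\Delta$-slices contained in members of $\cP$, and let $\hat X$ be the graph obtained from $X$ by collapsing each fibre to a vertex.

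\begin{prop}[Surgery]\label{prop:surgery}
Let $\mu$ be a coarse median on $X$, and let $\theta_P\colon X\to\R^e$, for $P\in\cP$, be uniformly coarsely Lipschitz maps. Assume the following, with uniform constants.
\begin{enumerate}[label=(\alph*)]
\item The map $\theta_P$ is a quasi-isometry on each fibre of $P$, and $\theta_P(Q)$ has bounded diameter for all $Q\in\cP\setminus\{P\}$.
\item Each $P$ is quasiconvex. If $x,x'$ lie in a common fibre, then $\mu(x,y,z)$ and $\mu(x',y,z)$ are close in $\hat X$.
\item There is $K$ such that $[x,y]_\mu$ meets $N_K(P)$ whenever $|\theta_P(x)-\theta_P(y)|\ge K$.
\end{enumerate}
Then, for any linear median on $\R^e$, there is a coarse median $\mu'$ on $X$ which is close to $\mu$ in $\hat X$ and makes all the $\theta_P$ uniformly quasimedian. Furthermore,
\begin{equation}\label{eq:U}
d(x,y)\text{ is bounded in terms of }d_{\hat X}(x,y)+\sup_P|\theta_P(x)-\theta_P(y)|.
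\end{equation}
In particular, these two properties determine $\mu'$ up to bounded distance.
\end{prop}

\begin{proof}
We first prove \eqref{eq:U}. Join $x$ to $y$ by at most $r=d_{\hat X}(x,y)$ edges and at most $r+1$ jumps inside fibres. Suppose that two jumps occur in the same $P=\Pi\times Y$. Every fibre projects to a point of $Y$, so the portion from the first jump to the second can be replaced by a path in $P$ with one jump and no more edges. We may therefore assume that the jumps occur in distinct members of $\cP$. By (a), $\theta_P$ changes by $O(r+1)$ outside the jump in $P$, and this bounds the length of that jump.

Now let $w=\mu(x_1,x_2,x_3)$, and fix a large uniform $K'\ge K$. Call $P$ \emph{active} if $|\theta_P(x_i)-\theta_P(w)|\ge K'$ for at least two values of $i$. If $P$ is not active, then $\theta_P(w)$ is near the median of the $\theta_P(x_i)$. If $P$ is active, then two of the intervals $[x_i,w]_\mu$ meet $N_K(P)$. Since $w$ is between the two intersection points, it is near $P$, with a bound independent of $K'$.

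At most one member of $\cP$ is active, by an argument modelled on the Behrstock inequality. Suppose that $P\ne Q$ both are. Then some $x=x_i$ is $K'$-far from $w$ under both $\theta_P$ and $\theta_Q$. If $z\in[x,w]_\mu$ and $[x,z]_\mu$ meets $N_K(P\cup Q)$, then $z$ is between the intersection point and $w$. So $z\in N_{K_1}(P\cup Q)$, for some $K_1$ independent of $K'$. Follow a quasigeodesic in $[x,w]_\mu$ from $x$, and let $z$ be the last point before it first enters $N_{K_1}(P\cup Q)$; take $z=x$ if it starts there. By (c), $\theta_P(z)\approx\theta_P(x)$ and $\theta_Q(z)\approx\theta_Q(x)$. Moreover $z$ is near one of the two slices, say $P$. Then $\theta_Q(z)\approx\theta_Q(w)$ by (a), which is a contradiction if $K'$ is large.

If nothing is active, set $\mu'(x_1,x_2,x_3)=w$. If $P$ is active, choose a fibre of $P$ near $w$, and let $\mu'(x_1,x_2,x_3)$ be a point of this fibre whose $\theta_P$-image is near the median of the $\theta_P(x_i)$. By (a), this changes the other coordinates $\theta_Q$ by a bounded amount. Thus $\mu'$ has the two required properties.

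By (b), $\mu$ is coarsely Lipschitz for the metric of $\hat X$. So $\mu'$ satisfies the coarse median axioms up to bounded error after mapping to $\hat X$, and also after applying any $\theta_P$. By \eqref{eq:U} it satisfies them in $X$; for the Lipschitz axiom it is enough to move one argument along an edge. A bounded change makes symmetry and $\mu'(x,x,y)=x$ exact.
\end{proof}

\begin{thm}\label{thm:many}
If $G$ satisfies Assumption \ref{ass} but not \eqref{R}, then it has a continuum of coarse median structures. If moreover no infinite order element of $G$ is conjugate in $G$ to its inverse, then it has a continuum of equivariant ones.
\end{thm}

\begin{proof}
Let $g$ be irreducible, and let $h$ be a generic element of a virtually cyclic factor of $g^\perp$. Then $g$ lies in a factor of $h^\perp$. Replacing $g$ by a generic element of that factor can only shrink $g^\perp$, and keeps $G\cap\Pc(h)$ as one of its factors. So we assume that $g$ is generic in a factor of $h^\perp$.

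By Lemma \ref{lem:factors}, there is $o\in X$ with $\Pc(h)=oW_\Delta o^{-1}$ and $\Pc(g)=oW_\Lambda o^{-1}$, where $\Delta$ and $\Lambda$ are blocks and $\Lambda\subseteq\Lk(\Delta)$. Let $\ell$, $Y$, $A$ and $Z$ be the slices through $o$ of types $\Delta$, $\Lk(\Delta)$, $\Lambda$ and $\Lk(\Lambda)$. Then $\ell$ is a quasiline. Set $P=\ell\times Y$ and $\cP=G\cdot P$. Since $g^\perp$ is virtually contained in $\langle h\rangle\times h^\perp$, the product $A\times Z$ lies in a bounded neighbourhood of $P$.

Choose a quasi-isometry $t\colon\ell\to\R$ and a coarsely Lipschitz function $\psi\colon A\to\R$, both vanishing at $o$. We require $\psi$ to be unbounded, but to vary by a uniformly bounded amount on each convex subset of $A$ which misses a label of $\Lambda$. For instance, let $\mathcal C$ be the Cayley graph of $W_\Lambda$ with respect to the union of its proper standard parabolic subgroups, identified with $oW_\Lambda$. Projecting to a $g$-invariant $\Lambda$-line shows that $g$ is loxodromic on $\mathcal C$, so we can take $\psi=d_{\mathcal C}(o,\cdot)$. For $\lambda\in\R$ define
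\[\theta_P=t\circ\pi_\ell+\lambda\,\psi\circ\pi_A,\]
and transport this function to the other members of $\cP$ by chosen elements of $G$.

We check the hypotheses of Proposition \ref{prop:surgery} for $\mu=m$. By \eqref{eq:bridge}, a convex set on which $\theta_P$ varies by a large amount meets $P$ or $A\times Z$. This gives (c). It also gives (a), once we know that no $Q\in\cP\setminus\{P\}$ meets $A\times Z$. If one did, then a fibre of $Q$ would lie in $A\times Z$, because $\Delta\subseteq\Lk(\Lambda)$. This fibre is preserved by a conjugate $h'$ of $h$, which lies in $g^\perp$. Only one factor of $\Pc(g^\perp)$ involves the labels of $\Delta$, so $\Pc(h')=\Pc(h)$ and $Q=P$. Finally, (b) follows from \ref{T3} and \eqref{eq:bridge}.

Let $\mu_\lambda$ be the resulting coarse median, and let $\lambda'\ne\lambda$. For $y\in A$, consider the points of $\ell\times A$ with coordinates $(0,o)$, $(-\lambda\psi(y),y)$ and $((\lambda'-\lambda)\psi(y),o)$. Their medians for $\mu_\lambda$ and $\mu_{\lambda'}$ are near $(0,o)$ and $((\lambda'-\lambda)\psi(y),o)$, respectively. As $\psi$ is unbounded, the two structures differ.

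For the last assertion, we choose $t$ and $\psi$ so that each element of $\Stab(P)$ changes $\theta_P$ by an additive constant, up to uniformly bounded error. All $G$-translates of $\mu_\lambda$ then have the defining properties of $\mu_\lambda$ with the same constants, and equivariance follows from \eqref{eq:U}.

The group $\Stab(P)$ acts on $\ell$ through a virtually cyclic group. By assumption it fixes the two ends, so we take $t$ to be coarsely equivariant for a non-zero homomorphism to $\R$. Next, $\Stab(P)$ normalises $h^\perp$, and hence the factor $\Pc(g)$ of its parabolic closure. So it acts on $A$, cocompactly, through its image $S$ in $\Pc(g)$. No non-trivial power of $g$ is conjugate to its inverse in $S$. If $S$ is virtually cyclic, we choose $\psi$ as we chose $t$. Otherwise, we use that $\mathcal C$ is hyperbolic and that the action on it is acylindrical, by \cite{BHS} applied to the factor system of all standard cosets. Then \cite[Propositions 5 and 6]{BF} provide a counting quasimorphism on $S$ which is unbounded on $\langle g\rangle$, and whose value at $s$ is $O(d_{\mathcal C}(o,so))$. Transporting it to $A$ by the orbit map gives the required $\psi$.
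\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Special groups and right-angled Artin groups}

\begin{proof}[Proof of Theorem \ref{A}]
By \cite{HW}, $G$ is a subgroup of some $A_\Gamma$ which acts cocompactly on a convex subcomplex of the universal cover of the Salvetti complex. Let $\Gamma^\pm$ have two vertices $v^+,v^-$ for each $v\in\Gamma$, with $v^\pm$ joined to both $w^+$ and $w^-$ whenever $v$ is joined to $w$. Subdivide the universal cover, and label the two halves of each $v$-edge by $v^+$ and $v^-$. This embeds it as a convex subcomplex of the Davis complex of $\Gamma^\pm$, equivariantly for $v\mapsto v^+v^-$. So $G$ satisfies Assumption \ref{ass}.

In $A_\Gamma$ no non-trivial element is conjugate to its inverse, and every element has the same centraliser as its non-trivial powers. By Theorems \ref{thm:unique} and \ref{thm:many}, it remains to show that \eqref{R} is equivalent to the condition in item (1).

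Let $g$ be irreducible. Then $Z_G(g)$ is virtually the product of $\langle g\rangle$ and the factors of $g^\perp$. A factor contains an infinite order element with finite-index centraliser exactly when it is virtually cyclic. Hence $g$ is singular if and only if no factor of $g^\perp$ is virtually cyclic. So \eqref{R} says that all irreducible elements are singular.

By Lemma \ref{lem:factors}, every non-trivial $f\in G$ has a power which is a product of irreducible elements of $G$ with commuting parabolic closures. Thus \eqref{R} implies the condition in (1). These components are central in $Z_G(f)$, so singular elements are irreducible. Finally, two commuting irreducible elements either have a common power or have commuting parabolic closures. So if a power of an irreducible $g$ is a product of commuting singular elements, then $g$ has a common power with one of them, and is itself singular.
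\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
For $G=W_\Gamma$, the groups $g^\perp$ are the conjugates of the $W_{\Lk(\Lambda)}$ with $\Lambda$ a block. Their virtually cyclic factors correspond to the two-vertex factors of $\Lk(\Lambda)$.

For $G=A_\Gamma$, the groups $g^\perp$ are the conjugates of the $A_{\Lk(\Lambda)}$, where $\Lambda$ is non-empty and not a join. So \eqref{R} fails exactly when some such $\Lk(\Lambda)$ has a one-vertex factor $v$, that is, when $\Lambda\subseteq\Lk(v)$ and $\Lk(\Lambda)$ lies in the star of $v$. This property persists if $\Lambda$ is enlarged to the factor of $\Lk(v)$ containing it. In both cases we conclude by Theorems \ref{thm:unique} and \ref{thm:many}.
\end{proof}

\subsection{Right-angled Coxeter groups}
From now on $G=W$, $X=\Sigma$, and $\mu$ is an equivariant coarse median. Let $\cM$ be its orbit, so that $\cM$-quasiconvexity is just $\mu$-quasiconvexity. We begin with a flat torus theorem.

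\begin{lem}\label{lem:torus}
Let $F$ be a maximal flat on which a subgroup $\Z^n\le W$ acts cocompactly by translations. Then $F$ is quasiconvex, and $\mu$ is at bounded distance from a linear median on it.
\end{lem}

\begin{proof}
We first show that $F$ is straight. In a cone, the translations of $F_\infty$ extend to $\nu$-automorphisms. So every point is regular, by Lemma \ref{lem:boxes}. Let $\alpha$ be a coordinate arc through $0$ of a box neighbourhood. A small translation sends coordinate arcs to coordinate arcs in the same direction. Hence $\alpha+v$ agrees with $\alpha$ on a fixed neighbourhood of $0$, for all small $v\in\alpha$. Thus $\alpha$ is locally a subgroup, and so is locally a straight segment. The line that it spans is locally convex, hence convex, and so are its translates. By Lemma \ref{lem:product}, the span of a maximal independent subfamily of these $n$ lines is convex, and $\nu$ is linear on it. This span contains all $n$ lines, hence a neighbourhood of $0$, so it equals $F_\infty$. Therefore $F$ is straight, and it is quasiconvex by Proposition \ref{prop:flatqc}.

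Identify $F$ with $\R^n$ by a $\Z^n$-equivariant quasi-isometry, and fix a cone based at $0$. By Lemma \ref{lem:product} and equivariance, it suffices to show that each axis of $\nu$ contains a $\mu$-quasiconvex ray.

Take a subalgebra $\{0,1\}^n\subseteq F_\infty$. It lifts to the free median algebra on its corners, so it is a limit of uniformly quasimedian maps $\{0,1\}^n\to F$. Translate these so that one corner is near $0$, and consider the interval $[0,a]_\mu$ spanned by one of the edges at this corner. Every rectangle in this interval has a uniformly short side. Otherwise the rectangle and the other $n-1$ edges would span coarse $(n+1)$-cubes with arbitrarily long edges. After shortening the edges to comparable lengths, we would get an $(n+1)$-cube in some limit of $F$, which has rank $n$.

Now let $z\in[0,a]_\mu$, and let $z_t$ run along a uniform quasigeodesic from $0$ to $a$ in the interval. In the rectangle $(z,\mu(0,z,z_t),z_t,\mu(a,z,z_t))$, the second corner is near $z_t$ or near $z$. The former holds at the start and the latter at the end, so $z\approx z_t$ for some $t$. Thus the interval is uniformly close to a quasigeodesic. Passing to pointwise limits, we obtain $n$ quasiconvex quasigeodesic rays from $0$, any two of which span arbitrarily large rectangles. Their limits in the fixed cone are therefore half-axes of $n$ distinct axes.

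Let $\beta$ be one of these rays, with limit $\R_+e$. We claim that $\beta+v\subseteq N_K(\beta)$ for all $v\in\beta$, with $K$ independent of $v$. Indeed, for $w$ far along $\beta$, the point $w'=\mu(v,w,w+v)$ is near both $\beta$ and $\beta+v$, and is far along them. The interval $[v,w']_\mu$ is near $\beta$ and coarsely contains a long initial segment of $\beta+v$, which proves the claim.

Given $v_0\in\beta$, we can thus choose $v_{j+1}\in\beta$ within $K$ of $2v_j$. Then $2^{-j}v_j$ converges to a vector $v^*$ with $|v_j-2^jv^*|\le K$ for all $j$. This forces $v^*\in\R_+e$. So $\beta\subseteq N_K(\R_+e)$, and $\R_+e$ is quasiconvex.
\end{proof}

\begin{lem}\label{lem:datum}
The squares tilted by $\mu$ are loose, and no two share a diagonal. If a diagonal $D$ lies in no tilted square, then $W_D$ is quasiconvex.
\end{lem}

\begin{proof}
Let $D=D_1$ be a diagonal, and let $D_2,\dots,D_j$ be the two-vertex factors of $\Lk(D)$. Apply Construction \ref{con:flat} to a translation in $W_D$, using periodic lines. Do it again with independent conjugates in the factors which are not virtually cyclic. By Lemma \ref{lem:torus} both flats are quasiconvex with linear medians. Hence so is their coarse intersection $W_{D_1}\times\dots\times W_{D_j}$, which we identify with $\R^j$.

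The $j$ coordinate reflections permute the axes of this median. Suppose that $W_D$ is not quasiconvex. Then the first reflection cannot preserve every axis. Being a reflection, it swaps exactly two axes, and their span is the smallest quasiconvex subspace containing the first coordinate line. This plane is invariant under all the coordinate reflections, so it corresponds to some $W_D\times W_{D_i}$. We have shown that $\mu$ tilts $D*D'$ for a factor $D'$ of $\Lk(D)$.

The diagonals of a tilted square generate subgroups which are not quasiconvex. Since intersections of quasiconvex subgroups are quasiconvex, two tilted squares cannot share a diagonal. So a tilted square is the one found above from either of its diagonals, and it is therefore loose.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Lemma \ref{lem:datum}, the map in the statement is well defined.

Let $E$ be a diagonal or a loose square, and suppose that $W_E$ is quasiconvex with a linear median. Each coset $P$ of $W_E\times W_{\Lk(E)}$ satisfies the hypotheses of Proposition \ref{prop:parallel}. This follows from \eqref{eq:bridge}, because $D\cup\Lk(D)=E\cup\Lk(E)$ for each diagonal $D\subseteq E$. Let $\gate_P\colon X\to\R^e$ be the gate map to a fibre of $P$, where $e$ is $1$ or $2$.

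By equivariance and \ref{T2}, $\gate_P$ coarsely commutes with the conjugate of $W_E$ which preserves the fibres of $P$. Every point of $P$ is coarsely fixed by an element of this group which acts on $\R^e$ as a point reflection. Hence, on $P$, the map $\gate_P$ is near the projection to the first factor. In particular it coarsely does not depend on the chosen fibre, and the family of maps $\gate_P$ is uniformly coarsely equivariant.

\medskip\textbf{(No tilted squares.)} Suppose that $\mu$ tilts no square. By Lemma \ref{lem:datum}, the above applies to every diagonal $D$. Then $W_{\Lk(D)}$ is a coarse level set of the quasimedian map $\gate_P$ on the quasiconvex set $P$, so it is quasiconvex. For a block $\Lambda$, the group $W_{\Lk(\Lambda)}$ is the intersection of the $W_{\Lk(D)}$ over the diagonals $D\subseteq\Lambda$. By Theorem \ref{thm:criterion}, $\mu$ is equivalent to $m$.

\medskip\textbf{(Changing one square.)} Let $E$ be a loose square which either is tilted, or shares no diagonal with a tilted square. In both cases $W_E$ is quasiconvex with a linear median, by Lemmas \ref{lem:datum} and \ref{lem:product}. We check the hypotheses of Proposition \ref{prop:surgery} for $\Delta=E$, the family $\cP$ of all cosets of $W_E\times W_{\Lk(E)}$, and $\theta_P=\gate_P$.

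By \ref{T3} and Proposition \ref{prop:parallel}(2), if $\gate_P(x)$ and $\gate_P(y)$ are far apart then $[x,y]_\mu$ contains two points which are far apart and near a single fibre of $P$. This gives (c). It also shows that
\begin{equation}\label{eq:bounded}
\text{$\gate_P$ is bounded on each quasiconvex set whose coarse intersections with the fibres of $P$ are bounded,}
\end{equation}
with uniform constants. This applies to all $Q\in\cP\setminus\{P\}$, which gives (a). For (b), each $P$ is quasiconvex by Proposition \ref{prop:parallel}(3). If $x,x'$ lie in a fibre, then by \ref{T3} the points $\mu(x,y,z)$ and $\mu(x',y,z)$ form a rectangle with two points of $[x,x']_\mu$. So they are either close to each other or near a common fibre.

Choose any $W_E$-invariant linear median on $\R^2$, that is, the standard one or a tilt of any slope. Let $\mu'$ be the result of the surgery. By \eqref{eq:U}, $\mu'$ is equivariant, and the fibres are $\mu'$-quasiconvex and carry the chosen median. Each $\gate_P$ is a $\mu'$-quasimedian retraction onto a fibre, so it is also the gate map for $\mu'$.

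The other data are unchanged. Indeed, let $E'$ be a tilted square other than $E$, or a diagonal which lies neither in $E$ nor in a tilted square. Then $W_{E'}$ is $\mu$-quasiconvex and $W_{E\cap E'}$ is finite. By \eqref{eq:bounded}, all the $\gate_P$ are uniformly bounded on $W_{E'}$. They are quasimedian for both $\mu$ and $\mu'$, so \eqref{eq:U} gives $\mu'(x,x',z)\approx\mu(x,x',z)$ for all $x,x'\in W_{E'}$ and $z\in X$.

\medskip\textbf{(Bijectivity.)} Starting from $m$ and tilting the squares of $\cE$ one at a time, we realise any set $\cE$ with any slopes. For injectivity we use induction on $|\cE|$, the empty case being settled above. Let $\mu_1$ and $\mu_2$ have the same data, and let $E\in\cE$. Let $\mu_1'$ and $\mu_2'$ be obtained by making $E$ standard. These are equivalent by induction. Hence $\mu_1$ and $\mu_2$ are close in $\hat X$, and their gate maps $\gate_P$ are uniformly close. These maps are quasimedian for both $\mu_1$ and $\mu_2$, with respect to the same linear median on $\R^2$. By \eqref{eq:U}, $\mu_1$ and $\mu_2$ are equivalent.
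\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
The first assertion is immediate from Theorem \ref{C}. An infinite maximal virtually Abelian parabolic subgroup acts cocompactly on a maximal flat. It is quasiconvex by Lemma \ref{lem:torus}, so the restrictions are defined. Every square lies in such a subgroup, so the restrictions determine the tilted squares and their slopes.
\end{proof}

\begin{ex}\label{ex:square}
Let $\Gamma$ be a square, and let $a,b$ be positive integers. Let $W_\Gamma=D_\infty\times D_\infty$ act on the standard square tiling of $\R^2$, with the first factor generated by the reflections in $x+y=0$ and $x+y=a$, and the second by the reflections in $x-y=0$ and $x-y=b$. This is a cocompact cubulation. The orbit map is at bounded distance from $(s,t)\mapsto\frac12(as+bt,as-bt)$, so the induced coarse median tilts $\Gamma$ with slope $a/b$. Hence $W_\Gamma$ has infinitely many cubical coarse median structures.
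\end{ex}

\end{document}
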